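\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}

\title{The 3-Regular Linear Equations\\ and a Local--Global Principle for Rado Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Schur \cite{Schur} proved that whenever the positive integers are split into finitely many color classes, one class contains a solution of $x+y=z$. Rado \cite{Rado} studied the same question for the general equation
\[
\E:\qquad a_1x_1+\dots+a_mx_m=0 .
\]
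Throughout, $m\ge3$, the $a_i$ are nonzero integers, and both $I^+=\{i:a_i>0\}$ and $I^-=\{j:a_j<0\}$ are nonempty. The \emph{Rado number} $R_k(\E)$ is the least $n$ such that each $k$-coloring of $\{1,\dots,n\}$ has a monochromatic solution of $\E$. The first question about this number is whether it is finite. If it is, $\E$ is called \emph{$k$-regular}, and the supremum of such $k$ is the \emph{degree of regularity} $dor(\E)$.

Rado answered this question at the two extremes. Every $\E$ as above is 2-regular, and $\E$ is $k$-regular for all $k$ exactly when some nonempty set of its coefficients has sum zero. As Chang, De Loera, and Wesley \cite{CDW} point out, no characterization has been available for any finite $k\ge3$. Fox and Kleitman \cite{FK} gave upper bounds on $dor(\E)$ in three variables. The paper \cite{CDW} sharpened some of these bounds and used SAT solvers to decide 3-regularity for small coefficients, and further three-color computations appear in \cite{AZB}.

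Our first result settles the case of three colors, in any number of variables.

\begin{theorem}\label{thm:three}
The equation $\E$ fails to be 3-regular if and only if at least one of the following conditions holds.
\begin{enumerate}
\item[\textup{(R)}] There are a real number $d>1$ and integers $n_1,\dots,n_m$ such that the numbers $b_i=|a_i|d^{-3n_i}$ satisfy
\[
\sum_{i\in I^+}b_i\le d^2\min_{j\in I^-}b_j
\qquad\text{and}\qquad
d\sum_{j\in I^-}b_j\le\min_{i\in I^+}b_i .
\]
\item[\textup{(V)}] We have $m=3$, and for some prime $p$ the integers $v_p(a_1/a_2)$, $v_p(a_2/a_3)$, $v_p(a_3/a_1)$ are nonzero and have the same 3-adic valuation.
\end{enumerate}
\end{theorem}

Here $v_p$ is the $p$-adic valuation. In case (R) the coloring $\lfloor\log_d x\rfloor \bmod 3$ has no monochromatic solution, and in case (V) a coloring $\lfloor v_p(x)/3^s\rfloor\bmod 3$ has none. Special cases of both colorings are used in \cite{FK,CDW}. The content of the theorem is that when these colorings fail, so do all others.

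Condition (R) does not change when $\E$ is multiplied by $-1$, and it is a finite test. Indeed, it forces
\[
|I^+||I^-|\le d\le\max(|a_i/a_j|,|a_j/a_i|)\qquad(i\in I^+,\ j\in I^-),
\]
so up to a common shift there are finitely many choices for the $n_i$. Each choice gives polynomial inequalities in the single unknown $d$. Thus 3-regularity is decidable. For example, $3x+28y=z$ is 3-regular, while $3x+29y=z$ satisfies (R) with $d=29^{1/4}$.

\begin{corollary}\label{cor:family}
For $r\ge2$ and $a,b\in\N$, the equation $a(x_1+\dots+x_r)=bz$ is 3-regular if and only if $1/r<b/a<r^2$. In particular,
\[
dor\bigl(a(x+y)=bz\bigr)=
\begin{cases}
\infty&\text{if } b/a\in\{1,2\},\\
3&\text{if } 1/2<b/a<4 \text{ and } b/a\notin\{1,2\},\\
2&\text{otherwise.}
\end{cases}
\]
\end{corollary}

This explains which entries are infinite in the table of $R_3(a(x+y)=bz)$ in \cite{CDW}.

Our second result concerns any number of colors. Golowich \cite{Gol} conjectured that for each $k$, every equation $\E$ with sufficiently many variables is $k$-regular. The conjecture was disproved in \cite{CDW} by a coloring that depends only on the size of an integer. We show that such colorings are the only obstruction, and we find the exact number of variables required. A \emph{real $k$-coloring} for $\E$ is a family of $k$ disjoint open subsets of $\R_+=(0,\infty)$ whose union is dense and none of which contains a solution of $\E$.

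\begin{theorem}\label{thm:lg}
Let $m>k\ge2$. Then $\E$ is $k$-regular if and only if it has no real $k$-coloring. For every $k\ge3$ this equivalence fails for some equation in $m=k$ variables.
\end{theorem}

So with more variables than colors, colorings built from congruences, valuations, or irrational rotations never succeed unless a real coloring does. For $k\ge4$ we do not have an explicit test for the existence of a real coloring. Our proofs use compactness and give no bounds on the Rado numbers.

The closest earlier result to Theorem \ref{thm:lg} is due to Golowich \cite{Gol}. He showed that every $(m-1)$-coloring has a monochromatic solution of $\E$ if one may change the sign of one coefficient. Measurable colorings of the reals were studied for particular equations by Fox and Radoi\v{c}i\'c \cite{FR} and by Alexeev, Fox, and Graham \cite{AFG}. Several of our tools are borrowed. The limit in Section \ref{sec:enc} is a form of the arithmetic regularity lemma \cite{GT}, which Eberhard, Green, and Manners \cite{EGM} combined with sumset inequalities to study sum-free sets. Lifting a 3-coloring to an integer height function is a standard device; see \cite{KS} for its use on abelian Cayley graphs. The walk in Lemma \ref{lem:walk} is a discrete version of mountain climbing \cite{Whit}.

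The paper is arranged as follows. Section \ref{sec:enc} encodes a coloring by subsets of a compact group. Section \ref{sec:col} collects the coloring lemmas. Section \ref{sec:real} shows that a real 3-coloring forces (R), and Section \ref{sec:main} proves the main results.

\section{Sumsets and Encoding}\label{sec:enc}

\subsection{Background on Sumsets}

Let $G$ be an infinite compact metrizable abelian group, with Haar probability measure $\mu$ and inner measure $\mu_*$. Write $\T=\R/\Z$. We quote three theorems.

\begin{theorem}[Kneser \cite{Kneser}]\label{thm:kneser}
If $A,B\subseteq G$ are measurable and $\mu_*(A+B)<\mu(A)+\mu(B)$, then $A+B$ is a union of cosets of an open subgroup $H$, and $\mu(A+B)=\mu(A+H)+\mu(B+H)-\mu(H)$.
\end{theorem}

\begin{theorem}[Griesmer \cite{Gri}]\label{thm:gri}
If $A,B\subseteq G$ have positive measure and $\mu_*(A+B)=\mu(A)+\mu(B)$, then one of the following holds.
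\begin{enumerate}
\item[\textup{(P)}] Up to null sets, $A$ and $B$ are unions of cosets of an open subgroup.
\item[\textup{(E)}] There are measurable $A'\supseteq A$ and $B'\supseteq B$ with $\mu(A')+\mu(B')>\mu(A)+\mu(B)$ and $\mu_*(A'+B')=\mu_*(A+B)$.
\item[\textup{(K)}] There are an open subgroup $K$ and a continuous surjective homomorphism $\xi:K\to\T$ such that each of $A,B$ is a subset of full measure of a translate of the preimage of a closed arc.
\item[\textup{(QP)}] There is a proper open subgroup $K$ such that every coset of $K$, with at most one exception, is disjoint from $A$ or almost contained in $A$. The same holds for $B$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Vosper \cite{Vosper}]\label{thm:vosper}
Let $p$ be prime and let $A,B\subseteq\Z/p\Z$ satisfy $|A|,|B|\ge2$ and $|A+B|\le\min(|A|+|B|-1,\,p-2)$. Then $A$ and $B$ are arithmetic progressions with the same difference.
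\end{theorem}

Call measurable sets $B_1,\dots,B_m\subseteq G$ \emph{zero-sum free} if, for every index set $I$ with $|I|\ge2$, the convolution of the functions $1_{B_i}$, $i\in I$, vanishes at $0$.

Since translation is continuous in $L^1$, there are symmetric neighborhoods shrinking to $0$ with respect to which almost every point of each $B_i$ has density one. Each of the above convolutions is positive at a sum of such points. After discarding null sets we may therefore assume that the $B_i$ are $\sigma$-compact and that no nonempty sum $\sum_{i\in I}g_i$ with $g_i\in B_i$ is zero. We always do so.

The next lemma is the Kemperman--Scherk inequality \cite{Kem} in this setting.

\begin{lemma}\label{lem:ks}
If $B_1,\dots,B_m$ are zero-sum free, then $\sum_i\mu(B_i)\le1$.
\end{lemma}

\begin{proof}
Let $A,B$ be $\sigma$-compact with $A\cap(-B)=\{0\}$. We claim that $\mu(A+B)\ge\mu(A)+\mu(B)$. If not, take $H$ from Theorem \ref{thm:kneser}. We have $\mu(A\cap H)+\mu(B\cap H)\le\mu(H)$, and $H$ lies in both $A+H$ and $B+H$. Hence
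\[
\mu(A+H)+\mu(B+H)\ge\mu(A)+\mu(B)+\mu(H),
\]
a contradiction. Now add the sets $B_i\cup\{0\}$ one at a time.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $B_1,B_2,B_3$ be zero-sum free with $\sum_i\mu(B_i)=1$. Suppose each $B_i$ has positive measure in every open subgroup. Then, up to null sets, one of the following holds.
\begin{enumerate}[(a)]
\item Outside some proper open subgroup $K$, every $B_i$ is a union of cosets of $K$.
\item $B_1=\xi^{-1}((0,\alpha))$ for some $\alpha>0$ and some continuous surjective homomorphism $\xi$ from an open subgroup to $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B_1+B_2$ meets every open subgroup. It almost contains none of them, because it misses $-B_3$. So no superset of $B_1+B_2$ of the same measure is a union of cosets of an open subgroup. By Theorem \ref{thm:kneser}, $\mu(B_1+B_2)\ge\mu(B_1)+\mu(B_2)$. Hence equality holds, and $-B_3$ is almost the complement of $B_1+B_2$.

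Apply Theorem \ref{thm:gri} to $B_1,B_2$. Case (E) is excluded by Theorem \ref{thm:kneser} for $A',B'$ and the observation just made. Since $B_1\cap(-B_2)=\emptyset$, neither set almost contains an open subgroup. This excludes (P). It also shows that in case (QP) both exceptional cosets equal $K$, which gives (a).

In case (K), we have $B_i=\xi^{-1}(J_i)$ up to null sets for closed arcs $J_1,J_2$ of total length less than $1$. Both $B_1$ and $B_2$ miss $-B_3$, so $J_1,J_2\subseteq J_1+J_2$. This forces $0\in J_1\cap J_2$. As $J_1\cap(-J_2)$ is null, $0$ is an endpoint of $J_1$. Negating $\xi$ if necessary gives (b).
\end{proof}

\subsection{Encoding of a Coloring}

Suppose that $\E$ is not $k$-regular. Every finite subset of $\Q_+$ has a dilate inside $\N$. By compactness, the space of $k$-colorings of $\Q_+$ without monochromatic solutions is nonempty. It is compact and invariant under dilation. We choose a convenient member.

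\begin{lemma}\label{lem:min}
There is such a coloring $\chi$ with the following property. If color $c$ occurs in an open interval $J$ with rational endpoints, then there are a finite set $F\subset J\cap\Q$ and $\eta>0$ such that color $c$ occurs in $\gamma F$ for every rational $\gamma$ with $|\gamma-1|<\eta$.
\end{lemma}

\begin{proof}
Go through all pairs $(c,J)$ in some order. At each pair, impose the condition that $c$ is absent from $J$ if this is consistent with the conditions already imposed. By compactness some $\chi$ satisfies all imposed conditions.

Suppose $c$ occurs in $J$ but no $F,\eta$ exist. Then there are $\gamma_n\to1$ such that the colorings $\chi(\gamma_n\,\cdot)$ converge to a coloring that omits $c$ on $J$. This limit satisfies every imposed condition, since the intervals are open. So the condition for $(c,J)$ would have been imposed, a contradiction.
\end{proof}

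Fix this $\chi$. Let $S_c$ be the closure in $\R_+$ of the color class $c$. For $\lambda,M\in\Q_+$, place mass $\lambda/M$ on each positive multiple of $\lambda/M$ of color $c$. A \emph{profile} is a simultaneous vague limit of these measures, for all $c$ and $\lambda$, along a sequence $M\to\infty$. It is a family of densities $\delta^c(\lambda,x)\in[0,1]$, $x\in\R_+$, with $\sum_c\delta^c=1$ and $\delta^c=0$ off $S_c$.

The profiles form a compact metrizable space in the product of the weak-$*$ topologies. The abelian group $\Q_+$ acts on it by scaling $\lambda$, so there is an invariant probability measure $\nu$. The average
\[
\bar\delta^c(x)=\int\delta^c(\lambda,x)\,d\nu(\delta)
\]
does not depend on $\lambda$. Below, ``almost every solution'' refers to Lebesgue measure on the hyperplane $\E$.

\begin{proposition}\label{prop:model}
For each profile $\delta$ there is a group $G$ whose open subgroups are exactly one subgroup $G_q$ of index $q$ for each $q\in\N$, with $G_q\subseteq G_{q'}$ whenever $q'\mid q$. There are also measurable functions $f_i^c:\R\times G\to[0,1]$, with $\sum_cf_i^c(t,g)=1$ for $t/a_i>0$, such that the following hold.
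\begin{enumerate}[(i)]
\item For almost every $x>0$, the mean of $f_i^c(a_ix,\cdot)$ on $G_q$ is $\delta^c(q/|a_i|,x)$.
\item If $x\in S_c$, then $f_i^c$ has positive integral on every neighborhood of $(a_ix,0)$.
\item For almost every solution $(x_1,\dots,x_m)\in S_c^m$, the sets $B_i^c=\{g:f_i^c(a_ix_i,g)>0\}$, $1\le i\le m$, are zero-sum free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=M_n$ be a sequence giving $\delta$. All limits in $n$ are taken along a fixed nonprincipal ultrafilter. Let $A_i^c$ be the set of $u\in\Z$ such that $u/(Ma_i)$ is positive and has color $c$. Fix a sequence of nonnegative functions $\varphi\in C_c(\R)$ whose positivity sets increase to $\R$. For each of them put
\[
\widehat A_i^c(\theta)=\frac1M\sum_{u\in A_i^c}\varphi(u/M)e^{-2\pi i\theta u}\qquad(\theta\in\T).
\]
Uniformly in $n$, these functions are bounded, $M\int_\T|\widehat A_i^c|^2$ is bounded, and $s\mapsto\widehat A_i^c(\theta+s/M)$ is Lipschitz. Hence for each $\varepsilon>0$,
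\begin{equation}\label{eq:arcs}
\{\theta:|\widehat A_i^c(\theta)|\ge\varepsilon\}\ \text{ is covered by boundedly many arcs of length }1/M.
\end{equation}

\emph{The group.} In the ultrapower of $\T$, let $R$ be the subgroup of sequences $s_n/M_n$ with $s_n$ bounded. It is divisible and torsion-free, so it has a direct complement $C$, and $C$ contains the torsion subgroup $\Q/\Z$. By \eqref{eq:arcs} there is a countable group $\Q/\Z\subseteq\Xi\subseteq C$ such that $\lim\widehat A_i^c(\theta_n)=0$ for all $i,c,\varphi$ whenever $\theta\notin R+\Xi$. Let $G$ be the dual of $\Xi$. Its open subgroups are the annihilators $G_q$ of the finite subgroups $\frac1q\Z/\Z$.

Each finitely generated subgroup of $\Xi$ is finitely presented, and its characters extend to $\Xi$. So we can choose $g_n\in G$ such that each $\theta\in\Xi$ satisfies $\theta(g_n)=e^{2\pi i\theta_n}$ for almost all $n$. Place mass $1/M$ at each point $(u/M,ug_n)$, $u\in\Z$. Since $\Xi\cap R=0$, Weyl's criterion shows that these measures converge vaguely to Haar measure on $\R\times G$. Let $f_i^c$ be the density of the limit of their restrictions to $u\in A_i^c$. Then (i) is immediate.

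\emph{Proof of (ii).} Take a short interval $J\ni x$ with rational endpoints, and take $F$ and a small $\eta$ from Lemma \ref{lem:min}. Let $D\in\N$ clear the denominators of $F$, and let $O$ be a small neighborhood of $0$ in $G$. By equidistribution, at least $\kappa M$ integers $v$ satisfy $|Dv/M-1|<\eta$ and $vg_n\in O$, where $\kappa>0$ is independent of $n$. For each such $v$, some $y\in F$ gives $u=a_iDyv\in A_i^c$. The point $(u/M,ug_n)$ is close to $(a_ix,0)$, and each $u$ arises at most $|F|$ times. This proves (ii).

\emph{Proof of (iii).} Since $\chi$ has no monochromatic solution, $M\int_\T\prod_i\widehat A_i^c=0$. By \eqref{eq:arcs}, we have $|\widehat A_1^c|<\varepsilon$ outside finitely many arcs $\theta_n+[-L,L]/M$ with $\theta\in\Xi$. As $m\ge3$, the Cauchy--Schwarz inequality bounds the contribution from outside these arcs by $O(\varepsilon)$. On the arcs, $\widehat A_i^c(\theta_n+s/M)$ converges uniformly to the Fourier transform of $\varphi f_i^c$ at $(s,\theta)$. The same $O(\varepsilon)$ bound applies to the rest of the Fourier integral over $\R\times\Xi$. By Fourier inversion,
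\[
(\varphi f_1^c*\dots*\varphi f_m^c)(0)=0 .
\]
Thus the convolution of the indicators of the sets $\Omega_i=\{f_i^c>0\}$ vanishes at $0$.

For almost every solution in $S_c^m$, each $t_i=a_ix_i$ is a Lebesgue point of the map $t\mapsto1_{\Omega_i}(t,\cdot)\in L^1(G)$. Suppose that for some $I$ with $|I|\ge2$, the convolution of the $1_{B_i^c}$, $i\in I$, is positive at $0$. Then the convolution of the $1_{\Omega_i}$, $i\in I$, is positive at $(\sum_{i\in I}t_i,0)$. By lower semicontinuity it is positive on a neighborhood of that point. By (ii), each remaining $\Omega_j$ has positive measure in every neighborhood of $(t_j,0)$. So the full convolution is positive at $0$, a contradiction.
\end{proof}

Lemma \ref{lem:ks} now shows that for every profile and almost every solution in $S_c^m$,
\begin{equation}\label{eq:key}
\sum_{i=1}^m\delta^c(1/|a_i|,x_i)\le1 .
\end{equation}
Integrating against $\nu$, we obtain for almost every solution in $S_c^m$
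\begin{equation}\label{eq:avg}
\sum_{i=1}^m\bar\delta^c(x_i)\le1 .
\end{equation}

\section{Degree of regularity coloring lemmas}\label{sec:col}

We begin with the easy direction of Theorem \ref{thm:three}, which extends lemmas from \cite{FK} and \cite[Section 3]{CDW}.

\begin{lemma}\label{lem:easy}
If \textup{(R)} or \textup{(V)} holds, then $\E$ is not 3-regular.
\end{lemma}

\begin{proof}
Assume (R), and color $x$ by $\lfloor\log_dx\rfloor\bmod3$. After scaling a monochromatic solution by a power of $d$, we may suppose that all its entries lie in $\bigcup_{e\in\Z}[d^{3e},d^{3e+1})$. Let $\Sigma^\pm$ and $b^\pm$ be the sum and the minimum of the $b_i$ over $I^\pm$. Then $\sum_{i\in I^+}a_ix_i$ lies in some interval $d^{3e}[b^+,d\Sigma^+)$, and $\sum_{j\in I^-}|a_j|x_j$ lies in some interval $d^{3e'}[b^-,d\Sigma^-)$. These intervals are disjoint, because $d\Sigma^-\le b^+$ and $d\Sigma^+\le d^3b^-$.

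Assume (V), with common 3-adic valuation $s$, and color $x$ by $\lfloor v_p(x)/3^s\rfloor\bmod3$. In any solution, two terms $a_ix_i$ and $a_jx_j$ have the same $p$-adic valuation. Then $v_p(x_i)-v_p(x_j)$ is $3^s$ times an integer prime to $3$, so $x_i$ and $x_j$ have different colors.
\end{proof}

\begin{lemma}\label{lem:real}
\begin{enumerate}[(i)]
\item If $\E$ has a real $k$-coloring, then it is not $k$-regular.
\item If measurable sets $U_1,\dots,U_k$ cover almost all of $\R_+$ and each $U_c^m$ contains only a null set of solutions, then $\E$ has a real $k$-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Baire's theorem gives $t>0$ such that every $nt$, $n\in\N$, is colored. Give $n$ the color of $nt$.

For (ii), let $V_c$ be the interior of the support of Lebesgue measure restricted to $U_c$. These supports cover $\R_+$, so $\bigcup_cV_c$ is dense. The function $1_{a_1U_c}*1_{a_2U_c}$ is positive on an open set that is dense in $a_1V_c+a_2V_c$. If $V_c$ contained a solution, this open set would meet $-\sum_{i\ge3}a_iV_c$, and $U_c^m$ would contain a set of solutions of positive measure. So no $V_c$ contains a solution. To make the sets disjoint, remove from each $V_c$ the closures of the earlier ones.
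\end{proof}

We regard a real coloring as a locally constant function on a dense open set. Statements about its values refer to points where it is defined. A number is \emph{small} if it lies in an interval $(0,\varepsilon_0)$, which we allow ourselves to shrink finitely many times.

We may assume that every color of a small number accumulates at $0$. It follows that
\begin{equation}\label{eq:sub}
\text{no equation obtained from $\E$ by deleting variables has a small monochromatic solution.}
\end{equation}
Indeed, we could give the deleted variables tiny values of the same color and adjust one remaining variable inside its open color class.

The next lemma shows that the hypothesis $m>k$ is needed. The equation and its 2-adic coloring come from \cite{FR}. Related statements about measurable colorings for $k\le6$ are in \cite{FR,AFG}.

\begin{lemma}\label{lem:sharp}
For $k\ge3$, the equation $x_0+2x_1+\dots+2^{k-2}x_{k-2}=2^{k-1}x_{k-1}$ is not $k$-regular, but it has no real $k$-coloring.
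\end{lemma}

\begin{proof}
The coloring $v_2(x)\bmod k$ has no monochromatic solution, since the $k$ terms would have distinct valuations.

Suppose there is a real $k$-coloring, and consider only small numbers. By \eqref{eq:sub}, the numbers $x,2x,\dots,2^{k-1}x$ have distinct colors, so $x$ and $2^kx$ have the same color. Fix a color class $U$. The sets $T_j=2^jU$, $j\in\Z/k\Z$, are disjoint and have dense union. By \eqref{eq:sub} and repeated doubling, $T_i+T_j$ misses $T_l$ whenever $i,j,l$ are distinct.

Let $(w_0,w)$ be a maximal open interval in the closure of $T_0$. Each $T_j$ is invariant under multiplication by $2^k$. So every $w'$ slightly larger than $w$ lies in $T_0+T_j$ for every $j\ne0$. As $k\ge3$, such a $w'$ lies in no $T_l$ with $l\ne0$. This contradicts the maximality of the interval.
\end{proof}

\section{Real 3-colorings}\label{sec:real}

This section proves the following.

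\begin{proposition}\label{prop:R}
If $\E$ has a real 3-coloring, then \textup{(R)} holds.
\end{proposition}

Let $\chi$ now denote a real 3-coloring, and put $\chi_i(t)=\chi(t/|a_i|)$. We may assume that $1,2\in I^+$ and $3\in I^-$. By \eqref{eq:sub}, $\chi_i(t)\ne\chi_j(t)$ for all small $t$ and all $i\in I^+$, $j\in I^-$.

\subsection{Height Functions}

A \emph{$(c,c')$-step} of a coloring is a pair $v_0<v_1$, with respective colors $c\neq c'$, such that the third color is absent from $[v_0,v_1]$. Shrinking $\varepsilon_0$, we may assume that each type of step of $\chi$ that occurs among small numbers occurs arbitrarily close to $0$.

\begin{lemma}\label{lem:step}
Let $\phi_1,\phi_2,\phi_3$ be 3-colorings, locally constant on dense open subsets of intervals, with no $u_1+u_2+u_3=0$ satisfying $\phi_1(u_1)=\phi_2(u_2)=\phi_3(u_3)$. Suppose that the colors $c\ne c'$ of $\phi_1$ both accumulate at $t$. Suppose also that $\phi_3(-t-v)\in\{c,c'\}$ for $v$ in an open interval $J$.

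Then $\phi_2$ cannot have both a $(c,c')$-step and a $(c',c)$-step in $J$. If $c$ and $c'$ accumulate at $t$ from the same side, it has neither.
\end{lemma}

\begin{proof}
Suppose there are $u>u'$ arbitrarily near $t$ with $\phi_1(u)=c$ and $\phi_1(u')=c'$, and that $\phi_2$ has a $(c,c')$-step in $J$. Cross this step by a generic arithmetic progression of difference $\eta=u-u'$. Some term $v$ has $\phi_2(v)=c$ and $\phi_2(v+\eta)=c'$. The point $-u-v$ has $\phi_3$-color $c$ or $c'$. So it completes either $(u,v)$ or $(u',v+\eta)$ to a monochromatic solution, a contradiction.

In the same way, pairs with $u<u'$ exclude $(c',c)$-steps. At least one order always occurs, and both occur if the colors accumulate from the same side.
\end{proof}

By \eqref{eq:sub}, the lemma applies to any three of the $\chi_i$ that include both sides of $\E$, in any order, once we replace $\chi_j(u)$ by $\chi_j(-u)$ for $j\in I^-$. Taking $t=0$ gives, for $i\in I^+$ and $j\in I^-$:
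\begin{equation}\label{eq:swap}
\text{if $\chi_i$ and $\chi_j$ omit the same color on a small interval, both are constant on it.}
\end{equation}
In particular, all three colors accumulate at $0$. Otherwise $\chi$ would be constant near $0$, contrary to $\chi_1\neq\chi_3$.

A \emph{triple point} is a positive number at which all three colors accumulate. The triple points form a closed nowhere dense subset of $\R_+$.

\begin{lemma}\label{lem:triple}
There are no triple points of $\chi$ sufficiently close to $0$.
\end{lemma}

\begin{proof}
Suppose there are arbitrarily small ones. Write $f=\chi_1$, $f'=\chi_2$, $g=\chi_3$, so that $f(u)=f'(v)=g(u+v)$ is impossible.

\emph{Step 1: The colorings $f,f',g$ have the same set $T$ of small triple points, and at each of them all colors accumulate from both sides.}

Let $t$ be a triple point of $f$. Then $g(t+v)\ne f'(v)$ for small $v$, because $t+v$ is the sum of a point near $t$ with $f$-color $f'(v)$ and a point near $v$. Suppose $g$ omits a color, say $3$, on $(t,t+\varepsilon)$. Then $g$ takes both colors $1$ and $2$ arbitrarily near $t$ in this interval. So it has both a $(1,2)$-step and a $(2,1)$-step there. By our choice of $\varepsilon_0$, the coloring $f'$ has both kinds of step in $(0,\varepsilon)$. This contradicts Lemma \ref{lem:step}. Hence all colors of $g$ accumulate at $t$ from the right.

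If instead $t$ is a triple point of $g$, then $f(t-v)\ne f'(v)$, and the same argument shows that all colors of $f$ accumulate at $t$ from the left. We may also exchange $f$ and $f'$. Since all three colorings are dilates of $\chi$, Step 1 follows.

Call a color a \emph{center} of $f$ at $t\in T$ if, in some neighborhood of $t$, the coloring $f$ has no step between the other two colors. Define centers of $f'$ and $g$ likewise.

\emph{Step 2: At $t\in T$, the coloring $f$ has at most one center, and $f$ and $g$ have no common center.}

Take an open interval $J$ close to $t$ that is disjoint from $T$ and has an endpoint in $T$. By Step 1, $f$ takes all three colors on $J$. If $3$ is a center of $f$, rename the colors $1,3,2$ as $-1,0,1$. Near each point of $J$, the function $f$ then takes at most two consecutive values. Since $J$ is connected, $f$ has a step between $-1$ and $0$ and a step between $0$ and $1$. So there is no other center.

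Suppose $3$ is also a center of $g$. By \eqref{eq:swap}, the sign of $g-f$ is constant near each point of $J$, and hence on $J$. This is impossible, since $f$ takes both values $\pm1$ there.

\emph{Step 3: The contradiction.}

Put $\rho=|a_1/a_3|$, so that $g(t)=f(\rho t)$. By Steps 1 and 2, if $t'\in T$ then $\rho t'\in T$, and $f'$ has no common center at $t'$ and $\rho t'$.

Suppose $t,t'\in T$ and $t+t'\notin T$. Then $g$ omits some color $c$ near $t+t'$. By Step 1 and Lemma \ref{lem:step}, the color $c$ is a center of $f$ at $t$ and of $f'$ at $t'$. As $f$ has at most one center at $t$, at least one of $t+t'$ and $t+\rho t'$ must belong to $T$.

Starting at $t'$ and iterating, we see that $T$ meets every small interval of length greater than $\max(1,\rho)t'$. Since $t'$ can be arbitrarily small, $T$ is dense near $0$, a contradiction.
\end{proof}

A \emph{height function} is an integer-valued function $F$, locally constant on a dense open subset of an interval $(0,\varepsilon_0)$, with two properties. It takes at most two consecutive values near each point of $(0,\varepsilon_0)$, and it tends to $-\infty$ at $0$. Its \emph{passage times} are $x_h=\inf\{t:F(t)\ge h\}$. We consider only sufficiently negative levels $h$. For these, $x_h$ is strictly increasing in $h$, it tends to $0$ as $h\to-\infty$, and $F=h-1$ just to the left of $x_h$.

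\begin{lemma}\label{lem:height}
The colors can be identified with $\Z/3\Z$ so that $\chi$ is the reduction of a height function $H$ near $0$. There are integers $n_i$ such that the functions $H_i(t)=H(t/|a_i|)+3n_i$ satisfy
\[
H_j-H_i\in\{1,2\}\qquad(i\in I^+,\ j\in I^-).
\]
The passage times $\ell_h$ of $H$ have bounded ratios $\ell_{h+1}/\ell_h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:triple}, $\chi$ omits a color near each small point. Lift the other two colors to consecutive integers, and patch these local lifts along the interval. This gives $H$.

For $i\in I^+$ and $j\in I^-$, the difference $H(t/|a_j|)-H(t/a_i)$ is never divisible by $3$. It could cross a multiple of $3$ near a point only if $\chi_i$ and $\chi_j$ omitted the same color there, and \eqref{eq:swap} rules that out. So it stays between two consecutive multiples of $3$.

In particular, $H(\rho t)-H(t)$ is nonzero and has constant sign for some fixed $\rho>1$. Negating $H$ if necessary, we have $H(\rho t)\ge H(t)+1$. Hence $H\to-\infty$ at $0$, and $\ell_{h+1}\le\rho\ell_h$.

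Choose the $n_i$ so that the assertion holds whenever $i=1$ or $j=3$. In general,
\[
H_j-H_i=(H_j-H_1)-(H_3-H_1)+(H_3-H_i)
\]
lies in $[0,3]$ and is not divisible by $3$.
\end{proof}

\subsection{Passage Times}

In the next two lemmas, $F,F',K$ are height functions for which
\[
F(u)\equiv F'(v)\equiv K(u+v)\pmod3
\]
has no solution. Their passage times are $x_h,y_h,z_h$, and $s_h=x_h+y_h$.

\begin{lemma}\label{lem:walk}
Suppose $l<h$ and $s_l<z_{l+4}$. Then a dense set of $w\in(s_l,s_h)$ can be written as $w=u+v$ with $F(u)=F'(v)\le h-1$ and $K(w)\le F(u)+2$.
\end{lemma}

\begin{proof}
Fix $L$ slightly larger than $s_h$. Choose $\eta>0$ so that all values of $F$ and $F'$ on $(0,2\eta]$ are less than all their values on $[\min(x_l,y_l),L]$. Take a tiny generic $\varepsilon>0$, so that all three functions are defined at the multiples of $\varepsilon$ in $[\eta,L]$ and change there by at most $1$ over distance $2\varepsilon$.

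View the pairs $(u,v)$ of multiples of $\varepsilon$ as square cells, with $u$ increasing to the east and $v$ to the north. Mark the cells with $F(u)>F'(v)$. Let $u_j$ and $v_j$ be the first multiples of $\varepsilon$ at which $F\ge j$ and $F'\ge j$, respectively.

Start on the edge between $(u_l,v_l)$ and the marked cell south of it. Follow the boundary of the marked set, keeping marked cells on the right and turning right when there is a choice. Record the unmarked cell on the left of each edge. It shares a side with a marked cell, so it satisfies $F(u)=F'(v)$. Call this common value its \emph{level}.

Two successive recorded cells are equal, share a side, or are consecutive neighbors of one marked cell in clockwise order. So each move is of one of three kinds.
\begin{enumerate}[(1)]
\item The cells are equal or share a side. The level is unchanged.
\item The move goes from the north neighbor to the east neighbor, or from south to west. The sum $u+v$ is unchanged, and the level changes by $1$.
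\item The move goes from the west neighbor to the north neighbor, or from east to south. The level \emph{increases} by $1$. In the first case, for instance, the marked cell $(u,v)$ has $F(u)=F'(v)+1$, and the level goes from $F'(v)$ to $F(u)$. In the second it goes from $F'(v)$ to $F(u)$ as well.
\end{enumerate}
In every case, $K(u+v)-F(u)$ increases by at most $1$. It is never divisible by $3$. For tiny $\varepsilon$ it is at most $3$ at the start, since $s_l<z_{l+4}$. Hence it is at most $2$ throughout the walk.

Let $Q_j=\{u<u_j,\ v<v_j\}$. No cell $(u_j,v)$ with $v<v_j$ is recorded, and neither is any cell $(u,v_j)$ with $u<u_j$. So the walk can enter or leave $Q_j$ only by a move between $(u_j-\varepsilon,v_j-\varepsilon)$ and $(u_j,v_j)$. Such a move is of kind (3), so it leaves $Q_j$.

Thus the walk never enters $Q_l$. By the choice of $\eta$, it stays in $u,v>2\eta$. The boundary edge preceding the initial one has its left cell in $Q_l$, so the walk cannot close up and never repeats an edge. It must therefore leave $Q_h$, and it does so at $(u_h,v_h)$. Until then its level is at most $h-1$, and its sums pass from $u_l+v_l$ to $u_h+v_h$ in increments of at most $2\varepsilon$. Let $\varepsilon\to0$.
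\end{proof}

\begin{lemma}\label{lem:sum}
Suppose also that $K-F$ and $K-F'$ take values in $\{1,2\}$. Then $x_h+y_h\le z_{h+2}$ for all sufficiently negative $h$.

Moreover, there is a height function $F''$, with $K-F''\in\{1,2\}$ and with passage times at least $x_h+y_h$, such that each $w$ in its domain is a sum $u+v$ with $F(u)\equiv F'(v)\equiv F''(w)\pmod3$.
\end{lemma}

\begin{proof}
The hypothesis gives $z_{h+1}\le x_h,y_h\le z_{h+2}$. In fact $x_h<z_{h+2}$. To see this, note that $F=h-1$ just to the left of $x_h$, and add a tiny $v$ with $F'(v)\equiv h-1$. This shows that $K\ne h+2$ just to the right of $x_h$.

For $n\ge0$, apply Lemma \ref{lem:walk} to $F$, $F'+3n$, and $K$. If $l\le h-2$ and $x_l+y_{l-3n}<z_{l+4}$, it shows that $K\le h+1$ on $(0,x_h+y_{h-3n})$. Therefore
\begin{equation}\label{eq:down}
x_h+y_{h-3n}>z_{h+2}\quad\Longrightarrow\quad x_l+y_{l-3n}\ge z_{l+4}\ \text{ for all }l\le h-2 .
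\end{equation}

Suppose that $s_{h_0}>z_{h_0+2}$. By \eqref{eq:down}, $s_h\ge z_{h+4}$ for every $h\le h_0-2$. For such an $h$, let $n$ be least with $x_h+y_{h-3n}\le z_{h+2}$. It exists because $x_h<z_{h+2}$, and $n\ge1$. Now \eqref{eq:down}, applied with $n-1$ and $l=h-3$, gives $x_{h-3}+y_{h-3n}\ge z_{h+1}$. Hence
\[
z_{h+2}-z_{h+1}\ \ge\ z_{h+2}-x_h\ \ge\ y_{h-3n}\ \ge\ z_{h+1}-x_{h-3}\ \ge\ z_{h+1}-z_{h-1}.
\]
Summing this over all levels up to $h$ yields $z_{h+2}\ge z_{h+1}+z_h$ for every $h\le h_0-2$. For $h=h_0-4$ we get
\[
z_{h+4}\ge z_{h+3}+z_{h+2}>2z_{h+2}\ge s_h\ge z_{h+4},
\]
a contradiction. This proves the first assertion.

For $s_{h-1}<w<s_h$, put $F''(w)=\min(F(w),h-1)$. This is a height function with passage times at least $s_h$. Since $K\le h+1$ on $(0,s_h)$, we have $K-F''\in\{1,2\}$.

If $F''(w)=F(w)$, then $w$ has the required decomposition with $v$ tiny. Otherwise $F''(w)=h-1$ and $K(w)=h+1$. Lemma \ref{lem:walk} with $l=h-1$ then decomposes a dense set of such $w$ with $F(u)=F'(v)=h-1$. The set of $w$ that have the required decomposition is open, and we restrict $F''$ to it.
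\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
The passage times of $H_i$ are $|a_i|\ell_{h-3n_i}$. Fix $j\in I^-$ and put $K=H_j$. Use Lemma \ref{lem:sum} to merge the functions $H_i$, $i\in I^+$, one at a time. Its hypotheses hold at each stage by \eqref{eq:sub}. Then exchange the two sides, using $K=H_i+3$ for a fixed $i\in I^+$. For all sufficiently negative $h$ we obtain
\begin{align*}
\sum_{i\in I^+}|a_i|\,\ell_{h-3n_i}&\le|a_j|\,\ell_{h+2-3n_j}\qquad(j\in I^-),\\
\sum_{j\in I^-}|a_j|\,\ell_{h-3n_j}&\le|a_i|\,\ell_{h-1-3n_i}\qquad(i\in I^+).
\end{align*}
If a side has only one variable, its inequality follows directly from Lemma \ref{lem:height}.

Choose longer and longer intervals of levels $h$ on which the geometric mean of $\ell_{h+1}/\ell_h$ converges, say to $d\ge1$. These ratios are bounded, so the geometric mean of $\ell_{h+e}/\ell_{h+e'}$ tends to $d^{e-e'}$ for fixed $e,e'$. Divide each inequality above by its right side, average over $h$, and apply the inequality of arithmetic and geometric means to each term. We obtain the two inequalities in (R). They force $d\ge|I^+||I^-|>1$.
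\end{proof}

\section{Proofs of Main Results}\label{sec:main}

\subsection{More Variables than Colors}

\begin{proof}[Proof of Theorem \ref{thm:lg}]
Suppose that $m>k$ and that $\E$ is not $k$-regular. In the notation of Section \ref{sec:enc}, let $U_c=\{x\in S_c:\bar\delta^c(x)\ge1/k\}$. These sets cover almost all of $\R_+$. A solution in $U_c^m$ has $\sum_i\bar\delta^c(x_i)\ge m/k>1$, so by \eqref{eq:avg} such solutions form a null set. Lemma \ref{lem:real}(ii) gives a real $k$-coloring. The converse is Lemma \ref{lem:real}(i), and the last assertion is Lemma \ref{lem:sharp}.
\end{proof}

\subsection{Three Variables and Three Colors}

When $m=k=3$, equality can hold in \eqref{eq:avg}. We show that this is where (V) comes from.

\begin{proposition}\label{prop:V}
Let $m=3$. If $\E$ is not 3-regular and has no real 3-coloring, then \textup{(V)} holds.
\end{proposition}

\begin{proof}
Assume $a_1,a_2>0>a_3$, and use the notation of Section \ref{sec:enc}.

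\emph{Step 1: Equality holds everywhere.}

Let $U_0$ be the set on which all three $\bar\delta^c$ equal $1/3$. If $U_0$ is null, then the sets $\{\bar\delta^c>1/3\}$ give a real 3-coloring by \eqref{eq:avg} and Lemma \ref{lem:real}(ii). So $U_0$ has positive measure.

By \eqref{eq:avg}, almost every solution with two entries in $U_0$ has its third entry in $U_0$. Put $T_i=|a_i|U_0$. The set $T_3$ almost contains the nonempty open set where $1_{T_1}*1_{T_2}>0$. Hence $T_1$ and $T_2$ almost contain intervals $J_1$ and $J_2$. Then $T_3$ almost contains $J_1+J_2$, and $T_1$ almost contains $(J_1+J_2-J_2)\cap\R_+$. Iterating, we find that $U_0$ is almost all of $\R_+$. In particular, $S_c=\R_+$ for every $c$.

Equality now holds in \eqref{eq:avg}, and hence in \eqref{eq:key} for $\nu$-almost every profile. Since $\nu$ is invariant, we can fix a profile with $\sum_i\delta^c(\lambda/|a_i|,x_i)=1$ for all $c$, all $\lambda\in\Q_+$, and almost every solution.

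This is an equation of the form $\phi_1(t_1)+\phi_2(t_2)+\phi_3(t_1+t_2)=1$ for almost all $t_1,t_2>0$. Differentiating in the sense of distributions shows that each $\phi_i$ is affine. Being bounded, it is constant. So $\delta^c(\lambda,x)=\delta^c(\lambda)$, and
\begin{equation}\label{eq:rec}
\sum_{i=1}^3\delta^c(\lambda/|a_i|)=1\qquad(\lambda\in\Q_+).
\end{equation}

Apply Proposition \ref{prop:model} to this profile, at a generic solution. By Lemma \ref{lem:ks} and \eqref{eq:rec},
\[
\sum_i\mu(B_i^c)\le1=\sum_i\int_Gf_i^c(a_ix_i,g)\,d\mu(g).
\]
So each $f_i^c(a_ix_i,\cdot)$ is the indicator of $B_i^c$. From now on we ignore null sets. For each $i$, the sets $B_i^1,B_i^2,B_i^3$ partition $G$. The relative density of $B_i^c$ in $G_q$ is $\delta^c(q/|a_i|)$, which is positive by Proposition \ref{prop:model}(ii). Thus Lemma \ref{lem:crit} applies to each color.

\emph{Step 2: Finding a prime.}

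Suppose that all three colors are in case (b) of Lemma \ref{lem:crit}, with homomorphisms $\xi_1,\xi_2,\xi_3$. On a common open subgroup these define a map to $\T^3$. The identity component of its image is a torus that projects onto each coordinate. So this torus has a tangent vector whose three coordinates are nonzero. Two of the coordinates have the same sign. The corresponding sets $B_1^c$ then overlap in positive measure, which is impossible.

Hence some color, say $1$, is in case (a), with $K=G_q$ and $q>1$. Write $q=p^er_0$, where $p$ is prime, $e\ge1$, and $p\nmid r_0$. Suppose for a contradiction that $p$ does not satisfy (V).

Then $\sum_i\zeta^{v_p(a_i)}\ne0$ whenever $|\zeta|=1$. Otherwise each of $\zeta^{v_p(a_1/a_2)}$, $\zeta^{v_p(a_2/a_3)}$, $\zeta^{v_p(a_3/a_1)}$ would be a primitive cube root of unity. In that case $\zeta$ would have finite order $N$, and all three exponents would have 3-adic valuation $v_3(N)-1$.

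\emph{Step 3: Color $1$ is an interval modulo $p$.}

Below, $r$ always denotes a multiple of $r_0$ that is prime to $p$. Average $\delta^1(\lambda r)$ over
\[
r=r_0\prod_{\pi}\pi^{e_\pi},\qquad 0\le e_\pi<N,
\]
where $\pi$ runs over the primes up to $N$ other than $p$. Along a subsequence $N\to\infty$, these averages converge for every $\lambda$. The limit is unchanged when $\lambda$ is multiplied by a prime other than $p$, so it has the form $\Delta(v_p(\lambda))$.

By \eqref{eq:rec}, $\sum_i\Delta(s-v_p(a_i))=1$ for all $s\in\Z$. This recurrence has no characteristic root on the unit circle. Its only bounded solution on $\Z$ is therefore $\Delta\equiv1/3$.

The set $B_i^1$ meets $G_{p^{e-1}r}\setminus G_{p^er}$ in a union of cosets of $G_{p^er}$. Their number $N_i$ does not depend on $r$, and
\[
p\,\delta^1(p^{e-1}r/|a_i|)=N_i+\delta^1(p^er/|a_i|).
\]
Averaging over $r$ gives $N_i=(p-1)/3$. So $p=6n+1$ and $N_i=2n$ for some $n\ge1$. Similarly, the relative density of $B_3^1$ in $G_{p^er}\setminus G_{p^{e+1}r}$ has average $1/3$. Fix an $r$ for which this density is less than $1$.

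Let $\bar B_i$ be the set of these $2n$ nonzero cosets, viewed in $G_{p^{e-1}r}/G_{p^er}\cong\Z/p\Z$. The sumset $(\bar B_1\cup\{0\})+(\bar B_2\cup\{0\})$ misses $-\bar B_3$, so it has at most $4n+1\le p-2$ elements. By Theorem \ref{thm:vosper}, the two summands are progressions with the same difference. Since $\bar B_1\cap(-\bar B_2)=\emptyset$, both start at $0$ and run in the same direction. This also determines $\bar B_3$.

We conclude that there is a surjection $\xi:G_{p^{e-1}r}\to\Z/p\Z$ such that, outside $\ker\xi$, every $B_i^1$ equals $\xi^{-1}(\{1,\dots,2n\})$.

\emph{Step 4: Colors $2$ and $3$ cannot fill the rest.}

Let $\psi_i(g)$ be the color $c$ with $g\in B_i^c$. The set $Y=\xi^{-1}(\{2n+1,\dots,4n\})$ is symmetric. On it the $\psi_i$ take values in $\{2,3\}$, and $\psi_i(g)\ne\psi_j(-g)$ for $i\ne j$. So they coincide on $Y$ with a single function $\psi$, and $\psi(-g)\ne\psi(g)$.

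Let $b\in B_3^c\cap\ker\xi$ with $c\in\{2,3\}$. If $g\in Y$ and $\psi(g)=c$, then $\psi(-g-b)\ne c$, so $\psi(g+b)=c$. Translation preserves measure, so $\psi$ is invariant under $b$.

By the choice of $r$, such $b$ fill a set of positive measure outside $G_{p^{e+1}r}$. The stabilizer of $\psi$ in $\ker\xi$ is therefore an open subgroup $G_{p^er'}$ with $r\mid r'$ and $p\nmid r'$. Replace $r$ by $r'$ and restrict $\xi$. Now $\psi$ is constant on each fiber of $\xi$ in $Y$.

Say that a residue has color $c$ if all three $\psi_i$ equal $c$ on its fiber. If residues $\rho,\rho'$ both have color $c\in\{2,3\}$ and $-\rho-\rho'\in\{2n+1,\dots,6n\}$, then $-\rho-\rho'$ has the other color in $\{2,3\}$.

We may assume that $3n+1$ has color $2$. Since $2(3n+1)\equiv1$, the residue $-1$ has color $3$. If $3n+1\le\rho\le4n$ and $\rho$ has color $2$, then $-\rho$ and $-1$ have color $3$, so $\rho+1$ has color $2$. By induction, $4n$ and $4n+1$ both have color $2$. But
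\[
4n+(4n+1)+(4n+1)=2p,
\]
which contradicts the fact that $B_1^2,B_2^2,B_3^2$ are zero-sum free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:easy}, each of (R) and (V) prevents 3-regularity. Conversely, suppose $\E$ is not 3-regular. If it has a real 3-coloring, then (R) holds by Proposition \ref{prop:R}. If it has none, then $m=3$ by Theorem \ref{thm:lg}, and (V) holds by Proposition \ref{prop:V}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Condition (V) fails because two coefficients are equal. In (R), the numbers $b_i$ with $i\in I^+$ lie within a factor $d$ of one another, so here they coincide. Writing $\lambda=b/a$, condition (R) becomes
\[
rd^{-2}\le\lambda d^{3e}\le d^{-1}\qquad\text{for some } d>1,\ e\in\Z.
\]
This forces $d\ge r$. It then gives $\lambda\le1/r$ if $e\ge0$, and $\lambda\ge r^2$ if $e<0$. Conversely, we may take $(d,e)=(1/\lambda,0)$ when $\lambda\le1/r$, and $(d,e)=(\sqrt\lambda,-1)$ when $\lambda\ge r^2$.

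For $r=2$, the equation is 2-regular, and it is regular when $\lambda\in\{1,2\}$. Rado \cite{Rado} proved that $dor(a(x+y)=bz)\le3$ whenever $\lambda$ is not an integer power of $2$. The only such powers in $(1/2,4)$ are $1$ and $2$.
\end{proof}

\end{document}
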